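\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bphi}{\boldsymbol{\varphi}}

\begin{document}

\begin{center}
\large{HYPERBOLICITY OF GRAPHS OF SURFACE GROUPS\\ UNDER ARBITRARY REGLUING}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Min proved that a graph of surfaces reglued by high powers of independent pseudo-Anosov homeomorphisms has hyperbolic fundamental group. We allow the homeomorphisms to be reducible, and obtain a condition which is both necessary and sufficient. We then drop independence as well. For arbitrary homeomorphisms, the exponents fall into finitely many residue classes, and in each class the group is either never hyperbolic or hyperbolic outside finitely many pencils of hyperplanes. An example shows that both the residue classes and the pencils are needed.
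\end{abstract}

\tableofcontents

\section{Introduction}

By a theorem of Thurston, a homeomorphism of a closed hyperbolic surface has a hyperbolic mapping torus exactly when it is isotopic to a pseudo-Anosov. Mosher \cite{Mo2} used the combination theorem of Bestvina and Feighn \cite{BF} to show that high powers of independent pseudo-Anosov classes define hyperbolic surface-by-free groups. Min \cite{Min} extended this to graphs of surfaces whose edge maps are finite coverings. Such a group need not have a normal surface subgroup, even virtually, so the theory of convex cocompact subgroups of mapping class groups \cite{FM,Ha} does not decide whether it is hyperbolic. In this paper we remove both of Min's hypotheses on the regluing maps.

A \emph{graph of surfaces} $S\Gamma$ over a finite connected graph $\Gamma$ has a closed hyperbolic surface or orbifold $F_v$ for each vertex $v$. For each oriented edge $e$ it has a closed orientable surface $S_e$, a finite covering $p_e:S_e\to F_{o(e)}$ onto the space at the origin of $e$, and a homeomorphism $g_e:S_e\to S_{\bar e}$, with $g_{\bar e}=g_e^{-1}$. Let $\bphi=\{\phi_e\}$ be homeomorphisms of the surfaces $S_e$, with $\phi_{\bar e}=g_e\phi_e^{-1}g_e^{-1}$. Let $E$ be the set of unoriented edges. For $m\in\Z^E$, the \emph{reglued graph} $S\Gamma_m$ is obtained by replacing each $g_e$ with $g_e\phi_e^{m_e}$. Its fundamental group is denoted $G_m$, and $m$ is \emph{exceptional} if $G_m$ is not word hyperbolic.

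Suppose first that each $\phi_e$ is \emph{pure}: it preserves each curve of its canonical reduction system and each complementary component, and on each component it is pseudo-Anosov or the identity. Let $\Lambda_e$ be the union of the stable laminations of the pseudo-Anosov components and the curves about which $\phi_e$ twists (see Fact 4). A geodesic is \emph{idle} for $e$ if it misses $\Lambda_e$ and the interiors of the pseudo-Anosov components. The vertex and edge spaces over the Bass--Serre tree $T$ of $S\Gamma$ share one circle at infinity, so a single geodesic can be compared with the lifted lamination $\Lambda_e$ of every edge $e$ of $T$.

We call $\bphi$ \emph{independent} if there is no reduced path $e_0,e_1,\dots$ in $T$, with a leaf $\gamma$ of $\Lambda_{\bar e_0}$, of either of the following kinds.
\begin{itemize}
\item The path ends with $e_n$, $n\ge1$, and $\gamma$ is idle for $e_1,\dots,e_{n-1}$ and is a leaf of $\Lambda_{e_n}$.
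\item The path is infinite, and $\gamma$ is idle for every $e_i$ with $i\ge1$.
\end{itemize}
When all the $\phi_e$ are pseudo-Anosov, no geodesic is idle. Independence then says that the laminations of distinct edges issuing from a vertex of $T$ share no leaf, which is Min's hypothesis.

In Section 3.1 we define the \emph{invariant currents} of a graph of surfaces. For a mapping torus they correspond to geodesic currents fixed by the monodromy. We show that they are the only obstruction to hyperbolicity. Our first theorem says which of them survive regluing.

\begin{theorem}\label{main}
Let $\bphi$ be pure and independent. The following are equivalent.
\begin{enumerate}
\item[(a)] $G_m$ is hyperbolic whenever all the $m_e$ are sufficiently large.
\item[(b)] $G_m$ is hyperbolic for at least one $m\in\Z^E$.
\item[(c)] $S\Gamma$ has no idle invariant current.
\end{enumerate}
\end{theorem}

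For pseudo-Anosov $\phi_e$, condition (c) is automatic, and we recover \cite[Theorem 1]{Min}.

Without independence, the maps on different edges can cancel, and hyperbolicity depends on the arithmetic of the exponents. Let $a,b$ be affine functions on $\mathbb R^E$, with $a$ nonconstant. Their \emph{pencil} is the union of those sets $\{b+qa=0\}$, $q\in\Z$, which are hyperplanes. A single hyperplane is a pencil with $b=0$. A pencil has density zero in $\Z^E$, because its members with $|q|\ge Q$ lie in the region $|a|\le|b|/Q$. Our second theorem assumes nothing about $\bphi$.

\begin{theorem}\label{general}
Let $S\Gamma$ be a graph of surfaces whose vertex spaces are orientable surfaces, and let the $\phi_e$ be arbitrary homeomorphisms. There is $N\ge1$ such that, for each coset $C$ of $N\Z^E$, one of the following holds.
\begin{enumerate}
\item[(a)] No $G_m$ with $m\in C$ is hyperbolic.
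\item[(b)] $G_m$ is hyperbolic for all $m\in C$ outside finitely many pencils.
\end{enumerate}
If no $\phi_e$ is isotopic to a pseudo-Anosov, then the exceptional set is a finite union of cosets of subgroups of $\Z^E$.
\end{theorem}

Thus one hyperbolic regluing forces almost every regluing in its residue class to be hyperbolic.

For a single mapping torus, results of this type go back to Thurston's Dehn surgery theorem, to Long and Morton \cite{LM} and to Fathi \cite{Fa}; see also Watanabe \cite{Wa}. Mj and Nag \cite{MN} study the relative hyperbolicity of surface bundles over graphs from which curves have been drilled. Ghosh and Mj \cite{GM} proved the analogue of Min's theorem for free groups. The place of Min's groups among hyperbolic groups with a commensurated subgroup is discussed in \cite{LMM}.

To prove Theorem \ref{main}, we take a limit of invariant currents of exceptional regluings. In the limit, mass can be created or destroyed only on the laminations, and independence rules this out. For Theorem \ref{general} we first carry out all cancellations. The main difficulty is that $T$ changes with $m$, and that no fixed power of $\phi_e$ need lift to all the covers which occur. We overcome it by bounding the distance over which a reducible map can cancel.

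Several ideas come from elsewhere. Measured laminations as obstructions to negative curvature appear in Mosher and Oertel \cite{MO}, and currents are used to verify flaring in Kapovich and Lustig \cite{KL}. Our formal words are modelled on the right-angled Artin subgroups of \cite{CLM,Ko}. Lemma \ref{range} uses an immersed version of the annulus twist \cite{Os}, and Section 3.6 adapts Stallings folds \cite{St}.

Section 4 contains applications. In particular, a graph of orientable surfaces without loops becomes hyperbolic after regluing each edge by a high power of one suitable Dehn twist. This answers Min's question about reducible regluings. Section 5 shows that the form of Theorem \ref{general} cannot be simplified.

\emph{Problems.} Our proofs give no bound for $N$ or for the threshold in Theorem \ref{main}. Can these be computed? Theorem \ref{main} allows orbifold vertex spaces, but Theorem \ref{general} is proved only for orientable surfaces. Does it hold for orbifolds?

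\section{Preliminaries}

\noindent\textbf{Graphs of surfaces} (see \cite{SW})

Let $G=\pi_1(S\Gamma)$. The tree $T$ is locally finite, and all vertex and edge stabilizers $G_v$, $G_e$ are commensurable. Each $G_v$ acts cocompactly on a hyperbolic plane $X_v$, and $\ell_v(g)$ denotes the translation length of $g\in G_v$. We identify a geodesic with its pair of endpoints in the common circle at infinity.

If the vertex spaces are surfaces, then $G$ is torsion free. We shall use the following properties of a torsion-free hyperbolic group. Roots are unique. Each nontrivial element lies in a unique maximal cyclic subgroup, which is malnormal. Non-elementary subgroups have trivial centralizer.

\bigskip
\noindent\textbf{The combination theorem and its converse}

A \emph{$\rho$-thin hallway} of length $2n$ consists of a segment $v_{-n},\dots,v_n$ of $T$ and points $x_i,y_i\in X_{v_i}$, such that consecutive $x_i$, and consecutive $y_i$, are within $\rho$ in the universal cover of $S\Gamma$. Let $d_i$ be the distance from $x_i$ to $y_i$ in $X_{v_i}$.

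\begin{theorem}\label{comb}
$G$ is hyperbolic if and only if for every $\rho$ there are $\kappa>1$, $n$ and $H$ such that every $\rho$-thin hallway of length $2n$ with $d_0\ge H$ satisfies $\max(d_{-n},d_n)\ge\kappa d_0$.
\end{theorem}

Sufficiency is due to Bestvina and Feighn \cite{BF} and necessity to Gersten \cite{Ge}. Both directions are proved in this form in \cite{MS}.

\bigskip
\noindent\textbf{Geodesic currents} (see \cite{Bo})

A \emph{current} on a closed hyperbolic surface, possibly disconnected, is a finite measure on the unit tangent bundle which is invariant under the geodesic flow and the flip. Its total mass is its length $\ell$. Equivalently, it is an invariant Radon measure on the space of geodesics of the universal cover, so the notion is independent of the metric. Currents push forward under coverings, and local isometries preserve their length.

\emph{Fact 1.} Weighted closed geodesics span a dense set of currents. Length and intersection number $i(\cdot,\cdot)$ are continuous. The currents of length one form a compact set.

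\emph{Fact 2.} If currents on two finite covers of a surface have the same pushforward, then they are the projections of one current on the fiber product. Indeed, one may pull back the metric and take the product of the conditional measures on the finite fibers.

\bigskip
\noindent\textbf{Pieces of a mapping class} (see \cite{CB,FLP,Iv})

A \emph{piece} $P$ of a closed orientable surface is either a simple closed geodesic, or the pair of invariant laminations of a pseudo-Anosov map of a connected essential subsurface. Its \emph{support} $Y_P$ is an annulus about the curve, or that subsurface. The piece is \emph{full} if $Y_P$ is closed, and \emph{proper} otherwise. Two pieces are \emph{disjoint} if they are distinct and their supports can be isotoped apart.

\emph{Fact 3.} A lamination $\lambda$ of a piece is minimal and uniquely ergodic, and it determines the piece. If two distinct pieces are not disjoint, their laminations cross. A current $\mu$ with $i(\mu,\lambda)=0$ is the sum of a multiple of $\lambda$ and a current whose geodesics miss $\lambda$ and, in the pseudo-Anosov case, the interior of $Y_P$. The last statement follows from Poincar\'e recurrence, since the complementary regions of $\lambda$ in $Y_P$ are ideal polygons and crowns.

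\emph{Fact 4.} Each piece determines an infinite cyclic group $Z_P$ of mapping classes of $Y_P$ relative to its boundary. For a curve, $Z_P$ is generated by the Dehn twist. Otherwise $Z_P$ consists of the orientation-preserving classes which preserve both laminations and rotate no complementary region. This means that for each lifted polygon or crown, some lift fixes all its ideal vertices and, for a crown, also fixes its boundary line pointwise. Such a class is determined by the factor by which it scales one lamination.

Every mapping class has a power which is a product of nontrivial elements of groups $Z_P$, for pairwise disjoint pieces $P$. The curves among these pieces are the curves about which the class \emph{twists}. We put $Q_P=Z_P\otimes\mathbb Q$.

\emph{Fact 5.} (a) Under a finite covering, the components of the preimage of a piece are pieces. If $P'$ lies over $P$, lifting identifies $Q_P$ with $Q_{P'}$. There is $n$, depending only on the degree and on $\chi(Y_P)$, such that the $n$th power of any element of either $Z_P$ or $Z_{P'}$ lies in the other group and commutes with the covering.

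(b) Suppose that two coverings $Y\to Y_1$ and $Y\to Y_2$ of supports take the same pseudo-Anosov piece to pieces. Then $\pi_1Y_1$ and $\pi_1Y_2$ act on the universal cover of the interior of $Y$ as subgroups of one Fuchsian lattice. Up to isotopy, both coverings factor through a covering $Y\to\bar Y$, where the degrees of $\bar Y\to Y_i$ are bounded in terms of $\chi(Y_1)$ and $\chi(Y_2)$.

For curves, (a) is clear. For a pseudo-Anosov piece, the two measured laminations define a quadratic differential on the universal covering disc. Its group of conformal symmetries is a closed proper subgroup of $PSL_2(\mathbb R)$ containing a lattice, so it is itself a lattice. It contains all the deck groups in question, and it is normalized by the lifts of $Z_P$ and $Z_{P'}$. The bounds follow from the lower bound on the area of a hyperbolic orbifold. Compare \cite[Section 3.1]{CSW}.

\bigskip
\noindent\textbf{Surface group extensions}

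\emph{Fact 6.} If an extension of a closed surface group $\pi_1S$ is hyperbolic, then its image in $MCG(S)$ has quasiconvex orbits in Teichm\"uller space \cite[Theorems 1.1 and 1.2]{FM}. Two Teichm\"uller rays determined by the same pseudo-Anosov foliation stay a bounded distance apart \cite{Ma}.

\section{Main Theorems}

\subsection{A criterion for hyperbolicity}

A \emph{correspondence} $(V,U,s,t)$ consists of two closed orientable hyperbolic surfaces, possibly disconnected, and two maps $s,t:U\to V$ which restrict to coverings on components. An \emph{invariant current} is a nonzero current $\mu$ on $U$ with $s_*\mu=t_*\mu$. A \emph{trajectory} is a sequence of currents $\mu_1,\dots,\mu_n$ on $U$ with $t_*\mu_i=s_*\mu_{i+1}$. Put $V_0=V$ and
\[
V_n=\{(u_1,\dots,u_n)\in U^n: t(u_i)=s(u_{i+1})\}.
\]
There are projections $\pi_0,\dots,\pi_n:V_n\to V$, and we call the index \emph{time}. By Fact 2, every trajectory comes from a current on $V_n$.

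A graph of surfaces defines a correspondence as follows. Let $V$ be the disjoint union of the $S_e$ over all oriented edges. Let $U$ be the disjoint union of the (orbifold) fiber products $S_{\bar e}\times_{F_v}S_{e'}$, where $v=o(\bar e)=o(e')$, with the diagonal component omitted when $e'=\bar e$. Let $s$ be the first projection followed by $g_e^{-1}$, and let $t$ be the second projection. Give $U$ the metric pulled back from the $F_v$.

The components of $V_n$ correspond to the orbits of reduced paths $e_0,\dots,e_n$ in $T$, and their fundamental groups are the stabilizers of these paths. Let $\bphi^m$ be the homeomorphism of $V$ which equals $\phi_e^{m_e}$ on $S_e$. Then $S\Gamma_m$ has the same invariant currents and trajectories as $(V,U,s,\bphi^mt)$. An invariant current $\mu$ is \emph{idle} if $s_*\mu$ is concentrated on idle geodesics.

\begin{proposition}\label{crit}
For a graph of surfaces, the following are equivalent.
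\begin{enumerate}
\item[(a)] $G$ is hyperbolic.
\item[(b)] There is no invariant current.
\item[(c)] There is $C$ such that every trajectory satisfies $\sum_i\ell(\mu_i)\le C(\ell(\mu_1)+\ell(\mu_n))$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a)$\Rightarrow$(b). If $g$ fixes a segment $v_{-n},\dots,v_n$, apply Theorem \ref{comb} to hallways with $y_i=g^kx_i$ and let $k\to\infty$. This gives $\max(\ell_{v_{-n}}(g),\ell_{v_n}(g))\ge\kappa\ell_{v_0}(g)$. Once the length has grown in one direction, the same inequality makes it keep growing in that direction. So, after replacing $n$ by a multiple,
\[
\ell_{v_{-n}}(g)+\ell_{v_n}(g)\ge3\ell_{v_0}(g).
\]
This inequality is linear, so by Facts 1 and 2 it holds for all trajectories. An invariant current would give a constant trajectory, which violates it.

(b)$\Rightarrow$(c). If (c) fails, there are trajectories whose sums $\mu=\sum\mu_i$ have length one, while $\ell(\mu_1)+\ell(\mu_n)\to0$. Since $s_*\mu-t_*\mu=s_*\mu_1-t_*\mu_n$, any limit of these sums is an invariant current.

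(c)$\Rightarrow$(a). For a trajectory $\mu_{-n},\dots,\mu_n$, put $a_k=\sum_{|i|\le k}\ell(\mu_i)$. By (c), $a_k\le C(a_k-a_{k-1})$. Hence
\[
\ell(\mu_{-n})+\ell(\mu_n)\ge C^{-1}(1+C^{-1})^n\ell(\mu_0).
\]
Lengths at adjacent vertices are uniformly comparable. So there is $n$ such that $\max(\ell_{v_{-n}}(g),\ell_{v_n}(g))\ge3\ell_{v_0}(g)$ whenever $g$ fixes a segment $v_{-n},\dots,v_n$.

There are finitely many orbits of such segments. Fix one, with stabilizer $A$, and choose base points $o_i\in X_{v_i}$. After translating a $\rho$-thin hallway over this segment by $A$, we may assume that each $x_i$ is boundedly close to $o_i$ and each $y_i$ to $ho_i$, for a single $h\in A$. There is a finite set $B\subset A$ such that, whatever $h$ is, the axis of some $hb$ with $b\in B$ passes boundedly close to $o_0$. Its axis in $X_{v_i}$ then passes boundedly close to $o_i$. So $|d_i-\ell_{v_i}(hb)|$ is bounded in terms of $\rho$, and Theorem \ref{comb} applies with $\kappa=2$.
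\end{proof}

\subsection{Limits of invariant currents}

The next lemma takes the place of the parallel corresponds lemma of \cite{Mo2,Min}.

Let $P_1,\dots,P_r$ be pairwise disjoint pieces of $V$. A geodesic is \emph{idle} if it misses the curves among the $P_j$ and the interiors of the other supports. Let $z_k=\prod_jz_{j,k}$, where $z_{j,k}$ tends to one end of $Z_{P_j}$ as $k\to\infty$. Let $\lambda_j^-$ and $\lambda_j^+$ be the laminations of $P_j$ which $z_k$ shortens and lengthens; for a curve, both are the curve itself. Finally, let $f$ be a mapping class which fixes every idle current and preserves each $\lambda_j^\pm$ projectively.

\begin{lemma}\label{step}
Suppose that $\mu_k\to\mu$ and $fz_k\mu_k\to\mu'$. Then $\mu=\nu+\eta^-$ and $\mu'=\nu+\eta^+$, where $\nu$ is idle and $\eta^\pm$ is a nonnegative combination of the $\lambda_j^\pm$.
\end{lemma}

\begin{proof}
We may assume that $f$ is the identity. We first show that $i(\mu,\lambda_j^-)=0$.

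If $P_j$ is pseudo-Anosov, take a non-peripheral simple closed curve $\alpha$ in its support. The numbers $i(\mu_k,z_k^{-1}\alpha)=i(z_k\mu_k,\alpha)$ are bounded, while $\epsilon_kz_k^{-1}\alpha\to\lambda_j^-$ for suitable $\epsilon_k\to0$. Continuity of $i$ gives the claim.

Now consider a lift $\tilde c$ of a curve which is a piece or a boundary curve of a support, and let $c$ generate its stabilizer. On each side of $\tilde c$ there is an infinite $c$-invariant subset of the circle which is fixed pointwise by a lift of every $z_k$. It consists of the vertices of the adjacent crown, or of limit points of the adjacent idle region. The lifts for the two sides differ by $c^{b_k}$, where $\pm b_k$ is the exponent of the Dehn twist about this curve in $z_k$.

Suppose that the curve is a piece, so that $|b_k|\to\infty$, and that $\mu$ crosses it. There are half-open fundamental intervals $I_1,I_2$ for $c$ on the two sides, with endpoints in the fixed sets, such that $\mu_k(I_1\times I_2)\ge\epsilon>0$ along a subsequence. Then $z_k\mu_k$ gives mass at least $\epsilon$ to each box $c^{-l}I_1\times c^{b_k-l}I_2$ with $l$ between $0$ and $b_k$. These boxes are disjoint and lie in one compact set of geodesics. This contradicts the convergence of $z_k\mu_k$.

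By Fact 3, $\mu=\nu+\eta^-$ with $\nu$ idle. By symmetry, $\mu'=\nu'+\eta^+$ with $\nu'$ idle. It remains to show that $\nu=\nu'$.

Geodesics which spiral onto a closed geodesic are not recurrent and may be ignored. Every other idle geodesic is either a boundary curve with $b_k=0$, or lies in an idle region and has endpoints which are two-sided limits of the limit set of that region. In both cases it has arbitrarily small box neighborhoods which are invariant under the lifts of the $z_k$ described above. Let $K$ be such a boundary line, or a compact set of such geodesics in one lifted region. Let $O\supset K$ be a finite union of invariant open boxes. Then
\[
\mu(K)\le\liminf\mu_k(O)=\liminf\,(z_k\mu_k)(O)\le\mu'(\overline O).
\]
Shrinking $O$ gives $\mu(K)\le\mu'(K)$, and symmetry gives equality. Hence $\nu=\nu'$.
\end{proof}

\begin{proposition}\label{limit}
Suppose that every correspondence $(V,U,s,fz_kt)$ has an invariant current. Then $(V,U,s,t)$ has one of the following.
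\begin{enumerate}
\item[(i)] An idle invariant current.
\item[(ii)] A minimal lamination in some $V_n$, $n\ge1$, which lies over some $\lambda_j^+$ at time $0$, is idle at times $1,\dots,n-1$, and lies over some $\lambda_l^-$ at time $n$.
\item[(iii)] Minimal laminations $\lambda_n\subset V_n$ for $n\ge0$, each lying over the preceding one, such that $\lambda_0$ is some $\lambda_j^+$, each $\lambda_n$ is idle at all positive times, and
\[
\ell(\pi_{n*}\lambda_n)/\deg(\lambda_n\to\lambda_0)\longrightarrow0.
\]
Here $\lambda_n$ carries the lifted transverse measure. We also allow the same configuration with time reversed and $\lambda_j^-$ in place of $\lambda_j^+$.
\end{enumerate}
\end{proposition}

\begin{proof}
Normalize the invariant currents to have length one, and let $\mu$ be a limit. By Lemma \ref{step}, $t_*\mu=\nu+\eta^-$ and $s_*\mu=\nu+\eta^+$. If $\eta^-=\eta^+=0$, we have (i). Otherwise, reversing time if necessary, let $\nu_0\le\eta^+$ be a positive multiple of some $\lambda_j^+$.

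We follow this mass forward. Given $\nu_i\le s_*\mu$, let $\mu_{i+1}$ be $\mu$ multiplied by the pullback under $s$ of the density $d\nu_i/d(s_*\mu)$. Thus $s_*\mu_{i+1}=\nu_i$. Let $\nu_{i+1}$ be the idle part of $t_*\mu_{i+1}$. We claim that
\[
\nu_0+\dots+\nu_n\le s_*\mu\qquad\text{for all }n.
\]
Indeed, this inequality implies $\mu_1+\dots+\mu_{n+1}\le\mu$, hence $\nu_1+\dots+\nu_{n+1}\le\nu$, and adding $\nu_0$ gives the next inequality.

As long as $t_*\mu_1,\dots,t_*\mu_{n-1}$ are idle, $\mu_1,\dots,\mu_n$ is a trajectory. By Facts 2 and 3, it comes from a convex combination of components of $\pi_0^{-1}(\lambda_j^+)\subset V_n$, each normalized to project to $\nu_0$. If $t_*\mu_n$ is not idle, one of these components satisfies (ii), because $t_*\mu_n\le\nu+\eta^-$.

If this never happens, then for each $n$ some component is idle at all positive times, and its lengths at times $0,\dots,n$ have sum at most $\ell(s_*\mu)$. Both properties pass to its image in $V_{n-1}$. K\"onig's lemma gives (iii).
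\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (a) implies (b). An idle current is fixed by every $\bphi^m$, so an idle invariant current of $S\Gamma$ is an invariant current of every $S\Gamma_m$. By Proposition \ref{crit}, (b) implies (c).

Suppose that (a) fails. Choose exceptional $m^k$ all of whose entries tend to $+\infty$. After passing to a subsequence in one residue class, Fact 4 lets us write $\bphi^{m^k}=fz_k$ as in Section 3.2. By Proposition \ref{crit}, Proposition \ref{limit} applies. Lifted to $T$, its cases (ii) and (iii) give the two kinds of path excluded by independence. In the time-reversed form of (iii), one reverses the path. So (i) holds, and (c) fails.
\end{proof}

\subsection{Cancellation of proper pieces}

For the rest of Section 3, the vertex spaces are orientable surfaces.

Let $L$ be a free abelian group of finite rank. A \emph{twisting} $\psi$ of a surface is a finite set of pairwise disjoint pieces $P$, each with a nonzero homomorphism $L\to Q_P$, called its \emph{label}. It is \emph{integral} if the labels take values in the $Z_P$, and it then defines mapping classes $\psi(m)$ for $m\in L$. Twistings lift to finite covers. By Fact 5, a bounded number of lifts and descents among surfaces of bounded complexity become integral, and commute with the coverings, once $L$ is replaced by $nL$. Here $n$ depends only on the bounds.

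A \emph{family} over $L$ is a graph of surfaces with an integral twisting of each edge surface, the twisting of $\bar e$ being the inverse of that of $e$. These form a twisting $\psi$ of $V$, and the graph $S\Gamma_m$ has correspondence $(V,U,s,\psi(m)t)$. The restriction of a family to a coset is again a family, once a base point of the coset is chosen. By Fact 4, it suffices to prove Theorem \ref{general} for families.

An edge is \emph{full} if its twisting has a full piece. Let $R_m$ be obtained from $S\Gamma_m$ by deleting the full edges. We call $R_m$ hyperbolic if all its components have hyperbolic fundamental group. By Proposition \ref{crit}, this holds whenever $G_m$ is hyperbolic.

Fix a base point, and let $e_0,\dots,e_n$ be a reduced path in its tree $T$. Let $\Sigma$ be a connected finite cover of the corresponding component of $V_n$. Lifting $\psi$ by $\pi_i$ gives the \emph{letters} $\psi_0,\dots,\psi_n$ of a \emph{word} on $\Sigma$. We write $(P,i)$ for a piece $P$ of $\psi_i$. If $P$ is proper and $i<j$, we call $(P,i)$ and $(P,j)$ \emph{matched}, with \emph{range} $j-i$, when all pieces at intermediate times are disjoint from $P$. To \emph{merge} them is to delete $(P,i)$ and add its label to that of $(P,j)$. A piece whose label has become zero may be kept or deleted. Being matched is unaffected by passing to a further cover.

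We also regard $\psi_n\cdots\psi_0$ as an element of the graph product of the groups $\operatorname{Hom}(L,Q_P)$, in which disjoint pieces commute. Merges do not change this element. By the normal form theorem \cite{Gr}, its reduced expression is unique up to commutations. It therefore has canonical \emph{layers}: the first layer is the twisting formed by the syllables which can be commuted to the start, and so on. Reduced expressions and their layers lift to reduced expressions and layers. In the direct limit over covers we thus obtain an element $w(u,v)$ for any two vertices $u,v$ of $T$. It is $G$-equivariant and multiplicative under concatenation.

\begin{lemma}\label{range}
$L$ can be partitioned into finitely many cosets $C$ of finite index with the following property. Either no $R_m$ with $m\in C$ is hyperbolic, or there is $r$ such that, for every base point in $C$ and every path, every merge in any sequence of merges has range at most $r$.
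\end{lemma}

\begin{proof}
No merge passes over a full edge, so we may delete the full edges. Call $m$ \emph{good} if $R_m$ is hyperbolic.

Step 1: the partition. Let $C$ be a coset with a good point. Call a triple $(c,c',n/n')$, where $c,c'$ are curve pieces of $\psi$, \emph{universal} if $c^n$ is freely homotopic to $c'^{\pm n'}$ in $R_m$ for every good $m\in C$. By hyperbolicity, $c$ and $c'$ determine the ratio. Universal triples can be composed and inverted. So we can choose positive integers $k_c$ with $k_c/k_{c'}=n/n'$ for every universal triple. Let $Z'_c<Z_c$ have index $k_c$.

For the pseudo-Anosov pieces $P$ of $\psi$, choose once and for all finite-index subgroups $Z'_P<Z_P$ with two properties. First, $Z'_P$ lifts, as in Fact 5(a), to all covers of $Y_P$ whose degree is within the bound of Fact 5(b) for the supports of $\psi$. Second, if the groups of logarithms of scaling factors of $Z'_P$ and $Z'_{P'}$ are commensurable, then they are equal.

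We want every label to take values in its $Z'_P$ on the lattice of $C$. If this fails, split $C$ into cosets of a finite-index sublattice on which it holds. A new coset with a good point either has the same universal triples, and is as required, or has more. The number of universal triples is bounded, so the process ends.

Step 2: a bound at a good point. Let $m$ be good. Consider pairs $(e,c)$, where $e$ is an edge in the tree of a component of $R_m$, and $c\in G_e$ represents a boundary curve of one of the supports on $e$. There are finitely many orbits of such pairs. If two pairs in the same orbit have their elements in the same maximal cyclic subgroup, they differ by an element of that subgroup. This subgroup has finite orbits in the tree. So there is $r(m)$ such that $e$ and $e'$ are within distance $r(m)$ whenever $c$ and $c'$ have a common power.

We shall prove the lemma with $r=r(m)$, for any one good $m\in C$, by transporting merges from the base point to $m$.

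Step 3: twisting a map. Let $Y\subset\Sigma$ be a support, let $q:Y\to\bar Y$ be a finite covering, and let $\bar z$ be a homeomorphism of $\bar Y$ fixing the boundary. Let $\theta$ be a map from $\Sigma$ to a hyperbolic surface, such that $\theta_*|\pi_1Y$ extends over $\pi_1\bar Y$. The extension is unique, because roots are unique. So $\theta$ factors, uniquely up to homotopy, through $\Sigma\cup_q\bar Y$. Inserting $\bar z$ in this factorization gives the \emph{twist} of $\theta$. The twist is well defined on homotopy classes, it commutes with postcomposition, and it can be performed in a small neighborhood of $Y$.

Step 4: realizations. Translate the base point to $0$, so that $C$ is its own lattice, and let $m\in C$ be good. A \emph{realization at $m$} of a word on $\Sigma$ consists of maps $\theta_i:\Sigma\to U$ for $1\le i\le n$, and $x_i,y_i:\Sigma\to V$ for $0\le i\le n$, such that:
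\begin{itemize}
\item $s\theta_i\simeq y_{i-1}$ and $\psi(m)t\theta_i\simeq x_i$;
\item $x_i=y_i$ outside the supports of the pieces present at time $i$;
\item on the support of such a piece $P$, we have $y_i=z'\pi_i$ and $x_i=zz'\pi_i$, where $z,z'\in Z'_{\pi_i(P)}$ and $z$ is the value at $m$ of the label of $(P,i)$.
\end{itemize}
The original word is realized by the projections $\Sigma\to U$, with $y_i=\pi_i$ and $x_i=\psi(m)\pi_i$. Deleting a piece with zero label preserves a realization.

Assume that the current word is realized at every good $m\in C$, and let $(P,i)$ and $(P,j)$ be matched. Put $Y=Y_P$. For $i<l<j$, we can isotope $Y$ off the supports at time $l$, and then $x_l=y_l$ near $Y$. So the maps $\theta_{i+1}|Y,\dots,\theta_j|Y$ fit together in $R_m$. They define an injective homomorphism $\rho$ from $\pi_1Y$ to the group of a component of $R_m$, whose image fixes a reduced path $e'_i,\dots,e'_j$. The image has finite index in the group of a support on $e'_i$, and in the group of a support on $e'_j$. By Step 2, $j-i\le r(m)$. It remains to realize the merged word.

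We claim that $\pi_i|Y$ and $\pi_j|Y$ factor through a common covering $q:Y\to\bar Y$, on which $Z'_{\pi_i(P)}$ and $Z'_{\pi_j(P)}$ lift to the same group. If $P$ is pseudo-Anosov, this follows from Fact 5(b) and Step 1. If $P$ is a curve, let $d$ and $d'$ be its degrees over $c=\pi_i(P)$ and $c'=\pi_j(P)$. The homomorphism $\rho$ exists for every good $m\in C$, so $(c,c',d/d')$ is universal. Hence $k_c/d=k_{c'}/d'$, and we may take $q$ of degree $\gcd(d,d')$.

The maps $y_i$ and $x_j$ now give two extensions of $\rho$ over $\pi_1\bar Y$, one fixing $e'_i$ and one fixing $e'_j$. Since $m$ is good, roots are unique, and the two extensions agree. Their image therefore fixes the whole path. So $\theta_{l*}|\pi_1Y$ extends over $\pi_1\bar Y$ for every $l$ with $i<l\le j$.

Let $\bar z$ be the lift to $\bar Y$ of the value at $m$ of the label of $(P,i)$. Twist $\theta_l$, $y_{l-1}$ and $x_l$ by $\bar z$ for $i<l\le j$. Afterwards $x_i=y_i$ on $Y$. At intermediate times, $x_l$ and $y_l$ have been changed in the same way, away from the supports. At time $j$, the label of $(P,i)$ has been added to that of $(P,j)$. This realizes the merged word and completes the induction.
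\end{proof}

The \emph{block correspondence} of length $b$ is $(V_b,V_{b+1},s,t)$, where $s$ forgets the last step and $t$ forgets the first. Its paths are the paths of $T$, viewed through a moving window. A twisting of $V_b$ amounts to an equivariant rule which assigns a letter to each such window.

\begin{lemma}\label{reduce}
Suppose that all merges have range at most $r$. There is a twisting $\psi'$ of a block correspondence with the following properties.
\begin{enumerate}
\item[(a)] Its words contain no matched pair. Each piece of $\psi'_i$ is a piece of $\psi_i$, and full letters are unchanged.
\item[(b)] In the graph product, $\psi'_i=W_i^{-1}\psi_iW_{i-1}$, where $W_i$ depends equivariantly on a bounded window about time $i$. If $e_i$ is full, then $W_{i-1}=W_i=1$.
\item[(c)] For $m\in nL$, the graph $S\Gamma_m$ has an invariant current if and only if the block correspondence twisted by $\psi'(m)$ has one. Here $n$ depends only on $r$ and on bounds for the complexity of $U$ and $V$.
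\end{enumerate}
\end{lemma}

\begin{proof}
We first describe a change of coordinates. Let $\omega$ be a twisting of $V$, and let superscripts $s,t$ denote lifts to $U$. Evaluate all twistings at a sufficiently divisible $m$, and put $\zeta=(\omega^t)^{-1}\psi^t\omega^s$. Under the substitution $\mu=\omega^s_*\mu'$, the equation $s_*\mu=\psi_*t_*\mu$ becomes $s_*\mu'=t_*\zeta_*\mu'$. By Fact 2, this says that $\zeta_*\mu'$ and $\mu'$ are the two projections of a current on $V_2$. So the existence of an invariant current is preserved if we pass to the block correspondence of length one and replace the letters by
\[
\omega_i^{-1}\psi_i\,\omega_{i-1}.
\]
The choices $\omega=1$ and $\omega=\psi$ only enlarge the window, to the past and to the future respectively. Hence we may let $\omega_i$ depend on any bounded window.

We remove the matched pairs of range $d$, for $d=1,\dots,r$ in turn. Assume that there is none of range less than $d$. A \emph{chain} is a maximal sequence $(P,i),(P,i+d),\dots,(P,i+kd)$, $k\ge1$, whose consecutive terms are matched. After merging the middle terms into the last, the first and last terms are matched. So $kd\le r$.

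Let $\omega_l$ consist of the pieces $P$ which have a chain with $i\le l<i+kd$. Label $P$ by the sum of the labels of that chain at times at most $l$. This rule uses a bounded window. If two matched intervals meet, one contains an endpoint of the other, so their pieces are equal or disjoint. It follows that the pieces of $\omega_{l-1}$, $\psi_l$ and $\omega_l$ are pairwise equal or disjoint. The new letters are therefore twistings. They are obtained by merging every chain into its last term and deleting zero labels.

Suppose that $(Q,a)$ and $(Q,b)$ are matched afterwards, with $0<b-a\le d$. A piece deleted at a time strictly between $a$ and $b$ belonged to a matched pair of range $d$ whose interval has $a$ or $b$ in its interior. That piece is thus disjoint from $Q$. So $(Q,a)$ and $(Q,b)$ were already matched, necessarily with range $d$, and $(Q,a)$ has been deleted. This is a contradiction.

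After $r$ stages we have (a). For (b), let $W_i$ be the product of the successive $\omega_i$; no matched interval contains a full edge. Only a bounded number of lifts has been used, which gives (c).
\end{proof}

\subsection{Contracted laminations}

We now examine case (iii) of Proposition \ref{limit}. Let $v_0$ be a vertex of $T$, and let $\lambda$ be a measured lamination of a piece $P$ of a finite cover of $F_{v_0}$. Fix a lift of $Y_P$ to $X_{v_0}$, with stabilizer $A\cong\pi_1Y_P$, and lift $\lambda$ to it. For a vertex $v$, let $\ell_v(\lambda)$ be the length in $X_v$ of this lift modulo $A\cap G_v$, divided by $[A:A\cap G_v]$. Up to bounded factors, this is the length which occurs in Proposition \ref{limit}(iii).

\begin{lemma}\label{contract}
Suppose that $G$ is hyperbolic, and that $\ell_{v_i}(\lambda)\to0$ along a ray $v_0,v_1,\dots$ in $T$. Then $P$ is full. Moreover, some $\tau\in G$ normalizes $A$, preserves both laminations of $P$, and translates a tail of the ray properly into itself.
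\end{lemma}

\begin{proof}
Step 1: $A$ fixes the ray. Along every segment of $T$, the lamination defines a trajectory with lengths $\ell_v(\lambda)$. By Proposition \ref{crit}(c), these lengths cannot tend to zero at both ends of a line. So $\lambda$ is contracted toward only one end of $T$. Since $\ell_{gv}(\lambda)=\ell_v(\lambda)$ for $g\in A$, the group $A$ fixes this end. It also fixes $v_0$, hence the ray.

Step 2: $P$ is full. If $P$ were a curve, then by Step 1 its lengths would be bounded below by the systoles of the vertex surfaces. Suppose that $P$ is a proper pseudo-Anosov piece, and let $c\in A$ generate the stabilizer of a boundary line. Then $\ell_{v_i}(c)\to\infty$. Otherwise, since vertex groups have finitely many conjugacy classes of bounded length, infinitely many $v_i$ would lie in one orbit of the centralizer of $c$. But the centralizer contains $\langle c\rangle$ with finite index, so its orbits are finite.

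Let $\xi_j$, $j\in\Z$, be the vertices of the crown along this line, with $c\xi_j=\xi_{j+k}$. Let $\gamma_j$ be the leaf from $\xi_j$ to $\xi_{j+1}$. For a geodesic $\gamma$ near $\gamma_j$, let $J_i^j(\gamma)\subset X_{v_i}$ be the segment of $\gamma$ between the feet of the perpendiculars from $\xi_{j-1}$ and $\xi_{j+2}$. The feet of the three altitudes of an ideal triangle are less than one apart, so
\[
\ell_{v_i}(c)\le\sum_{j=1}^k\bigl(|J_i^j(\gamma_j)|+1\bigr).
\]
Quasi-isometries coarsely preserve centers of ideal triangles. Hence, as $i$ varies, the endpoints of $J_i^j(\gamma)$ form hallways which are $\rho$-thin for a uniform $\rho$; compare \cite{Mo1}. Take $\kappa,n,H$ from Theorem \ref{comb}. For some $j$ and some multiple $i$ of $n$, we have
\[
|J_i^j(\gamma)|>\max\bigl(H,|J_{i-n}^j(\gamma)|\bigr)
\]
for $\gamma=\gamma_j$, and hence for all $\gamma$ in a compact neighborhood $B$ of $\gamma_j$. Flaring then gives $|J_{i+ln}^j(\gamma)|\ge\kappa^lH$ for all $l\ge0$ and $\gamma\in B$. Note that $\lambda(B)>0$.

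These segments are the projections of one arc $I$ of the circle, which does not depend on the time. The group $A$ acts properly on triples of distinct points. So, for a given leaf $\gamma$, each point of the circle lies in boundedly many arcs $gI$ with $g\in A$ and $g^{-1}\gamma\in B$. Each point of $\gamma$ is the projection of two points of the circle. Thus the $A$-translates of the segments cover each leaf with multiplicity at most some $M$, independent of the time. Consequently
\[
\ell_{v_{i+ln}}(\lambda)\ge M^{-1}\lambda(B)\,\kappa^lH,
\]
a contradiction.

Step 3: the element $\tau$. Now $A=\pi_1S$ for a closed surface $S$. A vertex group contains only finitely many conjugates of $A$, since their index is determined by the Euler characteristic. So the normalizer of $A$ acts cocompactly on the subtree fixed by $A$. It is the group of a graph of surfaces whose trajectories push forward to those of $S\Gamma$, and it is hyperbolic by Proposition \ref{crit}. Let $Q<MCG(S)$ be the image of its orientation-preserving subgroup.

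Along a subsequence, the points $Z_i=X_{v_i}/A$ of Teichm\"uller space lie in one orbit $QZ$. The extremal length $\operatorname{Ext}_{Z_i}(\lambda)$ then tends to zero. By Fact 6, the segments $[Z,Z_i]$ lie in a bounded neighborhood of $QZ$, and a subsequence converges to a ray. Let $\nu_i$ be the foliation contracted along $[Z,Z_i]$, normalized by $\operatorname{Ext}_Z(\nu_i)=1$. Then
\[
i(\nu_i,\lambda)^2\le\operatorname{Ext}_{Z_i}(\nu_i)\operatorname{Ext}_{Z_i}(\lambda)\longrightarrow0,
\]
so the limit ray is determined by $\lambda$. By Fact 6, half of the axis of $Z_P$ lies in a bounded neighborhood of $QZ$. By proper discontinuity, $Q\cap Z_P$ is nontrivial.

Let $\tau\in G$ induce a nontrivial element of $Z_P$. After inverting $\tau$ if necessary, $\ell_{\tau^kv}(\lambda)\to0$ for every $v$. So $\tau$ is loxodromic on $T$, and $\lambda$ is contracted toward its attracting end. By Step 1, this is the end of the given ray.
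\end{proof}

\subsection{Proof of Theorem \ref{general}}

The \emph{complexity} of a family is the sum of $|\chi(S_e)|$ over its full edges. We shall use induction on it.

Each full oriented edge $e$ gives a \emph{port}, consisting of $S_e$, $p_e$ and the full piece. Give the two laminations of each port transverse measures with intersection number one. A homeomorphism between ports which matches the pieces scales these measures by $\exp(\sigma)$ and $\exp(-\sigma)$, and we call $|\sigma|$ its \emph{length}. Up to isotopy, only finitely many such homeomorphisms have length below a given bound.

Let $k$ be the number of unoriented full edges. A \emph{completion} of $R_m$ is obtained by attaching $k$ edges, each joining two ports by a homeomorphism which matches the pieces. A port may be used more than once. Thus $S\Gamma_m$ is a completion. At each end of an attached edge of positive length, the \emph{contracted lamination} is the one whose measure decreases on crossing the edge from that end.

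We make some preliminary reductions. Take a coset $C$ from Lemma \ref{range} which contains a hyperbolic $R_m$. Split it into cosets of a sublattice so deep that Lemma \ref{reduce} applies to every completion. We also require that one lift followed by one descent be integral, among surfaces no more complex than the edge surfaces. Neither requirement depends on the base point. Cosets without a hyperbolic $G_m$ need no further attention. In any other coset, choose as base point one with hyperbolic group. Rename the coset $L$ and the base point $0$, and let $G=G_0$ act on $T$.

Removing the full edges cuts $T$ into subtrees. Suppose that $e$ is a full edge of $T$, and that $G_e$ fixes a vertex $v$ in the subtree of $o(e)$. Let $\iota:S_e\to F_v$ be the resulting covering. All twistings on the path from $o(e)$ to $v$ lift to $S_e$. Crossing the edges of this path one at a time, we obtain
\begin{equation}\label{transport}
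p_e\simeq\iota\circ w(o(e),v)(m)\quad\text{in }R_m,\qquad\text{for every }m\in L.
\end{equation}

A \emph{link} is a pair $(e,e')$ of full oriented edges of $T$ whose origins lie in the same subtree, which have the same pair of lifted laminations, and which satisfy $w(o(e),o(e'))=1$. We allow $e=e'$. Links can be composed and inverted. Two ends $\epsilon,\epsilon'$ of attached edges of a completion \emph{fold} if there is a link $(e,e')$ between their ports which identifies their contracted laminations, with $e\ne e'$ or $\epsilon\ne\epsilon'$.

\begin{lemma}\label{nofold}
There are $M$ and a finite union $\mathcal H$ of rational hyperplanes with the following property. If $m\in L\setminus\mathcal H$, then every completion of $R_m$ which has no folds, and whose attached edges have length at least $M$, is hyperbolic.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of non-hyperbolic completions without folds, whose lengths tend to infinity and whose parameters $m$ eventually leave every rational hyperplane. After passing to a subsequence, they belong to one family over $L\times\Z^k$. Its base is a completion of $R_0$, and its full labels are as divisible as we wish. Apply Lemma \ref{reduce} to this family. Along a further subsequence, every label of $\psi'$ tends to one end of its group $Z_P$. So Proposition \ref{limit} applies to the block correspondence.

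In case (i), the idle invariant current has no mass on the full edges. It projects to an invariant current of $R_0$, which is impossible.

In case (ii), the same piece occurs at times $0$ and $n$, and it is disjoint from all pieces in between. Since there is no matched pair, it is full. Hence the intermediate letters of $\psi'$ are trivial. By Lemma \ref{reduce}(b), the original word between the two full edges is trivial. This gives a fold.

In case (iii), the ray after its first edge lies in the tree of a component of $R_0$. By Lemma \ref{contract}, the piece is full. So the ray $v_0,v_1,\dots$ starts at $v_0=o(e)$, where $e$ lies over the port of some end $\epsilon$, and all letters of $\psi'$ on the ray are trivial. By Lemma \ref{reduce}(b), for large $i$ the element $w(v_0,v_i)$ depends only on a bounded window about $v_i$, and does so equivariantly. With $\tau$ from Lemma \ref{contract}, it follows that
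\[
w(v_0,\tau v_i)=\tau\cdot w(v_0,v_i)=w(\tau v_0,\tau v_i).
\]
Thus $w(v_0,\tau v_0)=1$, and $(e,\tau e)$ is a link by which $\epsilon$ folds with itself. Each case is a contradiction.
\end{proof}

\begin{lemma}\label{lower}
Suppose that there is a link $(e,e')$ with $e\ne e'$, such that either $G_e\ne G_{e'}$, or $e'=he$ for some $h\in G$ preserving each of the two laminations. Then, on each coset of a finite-index sublattice, the groups $G_m$ are those of a family of smaller complexity.
\end{lemma}

\begin{proof}
Suppose first that $G_e=G_{e'}$ and that $h$ induces a mapping class of infinite order on $S_e$. By \eqref{transport}, precomposing $p_e$ with this mapping class does not change its homotopy class in any $R_m$. A power of the mapping class generates a finite-index subgroup of $Z_P$, where $P$ is the piece of $e$. So, on the cosets of a finite-index sublattice, we may erase the twisting of $e$ without changing the groups.

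In the remaining cases we enlarge the edge group. If $G_e=G_{e'}$ and $h$ has finite order on $S_e$, put $K=\langle G_e,h\rangle$. If $G_e\ne G_{e'}$, put $K=\langle G_e,G_{e'}\rangle$, and exchange $e$ and $e'$ if necessary so that $K\ne G_e$. In both cases $K$ normalizes a finite-index subgroup of $G_e$, and acts on it through a finite group of outer automorphisms. In the second case this follows from Fact 5(b). The centralizer of that subgroup is trivial, so $1<[K:G_e]<\infty$.

Hence $K$ fixes a vertex $v$ in the subtree of $o(e)$. Put $F=X_v/K$, with coverings $\pi:S_e\to F$ and $\bar\iota:F\to F_v$. We have $w(o(e),g\,o(e))=1$ for the generators $g$ of $K$, and so for all $g\in K$. Therefore $w=w(o(e),v)$ is $K$-invariant. Its canonical layers are $K$-invariant too, so they descend to twistings of $F$ with proper pieces. Let $\bar w$ be their product. The full twisting $\psi_e$ is also $K$-invariant, and descends to a twisting $\bar\psi$ of $F$. All these twistings are integral, by the choice of $L$. By \eqref{transport}, the relation which the edge $e$ imposes on $R_m$ is
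\[
\bar\iota\,\bar w(m)\,\bar\psi(m)^{-1}\pi\ \simeq\ p_{\bar e}\,g_e.
\]
So we may replace $e$ by a chain of edges with surface $F$, starting at $v$ and carrying the layers of $\bar w$ and the twisting $\bar\psi$, followed by an untwisted edge with surface $S_e$. The groups $G_m$ are unchanged. Only one new edge is full, and $|\chi(F)|<|\chi(S_e)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We show that the lattice of any family splits into finitely many finite-index cosets, on each of which the exceptional set is everything or lies in finitely many pencils. A common modulus $N$ then exists. By the preliminary reductions, we may work in the situation of Lemmas \ref{nofold} and \ref{lower}.

If the complexity is zero, Lemma \ref{nofold} says that the exceptional set lies in finitely many rational hyperplanes. The restriction of the family to one of these is a family of complexity zero over a lattice of smaller rank. By induction on the rank, the exceptional set is a finite union of cosets. This proves the last sentence of the theorem.

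In general, by induction on complexity, we may assume that Lemma \ref{lower} does not apply.

Step 1: slides. Every link $(e,e')$ now has $G_e=G_{e'}$. It defines a homeomorphism $f$ between two ports, and by \eqref{transport} we have $p_e\simeq p_{e'}f$ in every $R_m$. A nontrivial link from a port to itself exchanges the two laminations. So there are at most two such $f$ between given ports. Increase $M$ so that it exceeds all their lengths.

Suppose that two different attached edges leave ports joined by $f$, with gluing maps $g$ and $g'$. We may slide the second over the first, after which its gluing map is $g'fg^{-1}$. This does not change the fundamental group. It makes sense for all $m$ at once, so it turns the family into another family with the same groups. If some sequence of slides produces an edge with zero label, the complexity drops and we are done. Assume that this never happens.

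Step 2: removing folds. Fix $m\notin\mathcal H$, and start with $S\Gamma_m$. Suppose that all attached edges have length at least $M$, and that there is a fold. An end cannot fold with itself, since Lemma \ref{lower} does not apply.

Nor can the two ends of one edge fold. In that case the gluing map followed by the link would exchange the two laminations, and this would remain true at the parameter $0$. Such a mapping class has finite order, because its square preserves both transverse measures. It would be induced by an element of $G_0$ which is loxodromic for the current splitting, and $G_0$ would contain $\Z^2$.

So the fold involves two different edges. Slide the longer over the shorter. If their lengths are $\sigma'\ge\sigma$, the new length is $|\sigma'-\sigma+c|$, where $|c|$ is the length of the link. The total length thus drops by a definite amount. Repeating, we reach either a completion to which Lemma \ref{nofold} applies, so that $G_m$ is hyperbolic, or an edge of length less than $M$. It remains to locate the $m$ for which the second outcome occurs.

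Step 3: the possible lengths. Let $B$ be the finite graph whose vertices are the ports, and whose edges are the link homeomorphisms and the original full edges. Every gluing map obtained by slides is the composite along a path in $B$. Parametrize the pairs of transverse measures of intersection number one on each port by a line, using the logarithm of the scaling factor. A path in $B$ then acts by $x\mapsto\pm x+\sigma(m)$, where $\sigma$ is an affine function of $m$, and its length is $|\sigma(m)|$.

Consider the group of functions $\sigma$ which arise from loops at a given port acting as translations. We claim that evaluation at $0$ is injective on this group. If $\sigma(0)=0$, the loop gives a mapping class of finite order at the parameter $0$. After taking a power, this class is the identity. The loop lifts to a path in $T$ from $o(e)$ to $h\,o(e)$, where $h$ acts on $G_e$ by an inner automorphism. The centralizer of $G_e$ is trivial, so $h\in G_e$. The path is therefore closed, and its word is trivial. Since links have trivial words, the labels of its full edges add up to zero. Thus $\sigma$ is constant, and hence zero.

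The values at $0$ form a discrete group, so the group of functions is generated by one affine function $a$. It follows that, in each component of $B$, every path has $\pm\sigma=b+qa$, where $q\in\Z$ and $b$ belongs to a finite set of affine functions.

Step 4: short edges. Slides in different components of $B$ do not interact, so we treat one component. By Step 1, the function $\sigma$ of an edge obtained by slides is nonconstant.

Suppose that $a$ is nonconstant. There are only finitely many possible lengths below $M$. So the parameters at which a short edge can occur lie in finitely many pencils.

Suppose that $a$ is constant. Then the linear parts of the functions $\sigma$ form a finite set, of size $n_0$ say. Only finitely many functions $\sigma$ arise from at most $kn_0+1$ slides. Outside finitely many hyperplanes, each of them has absolute value at least $M$ at $m$, and has the same sign as its linear part. In a slide of Step 2 we have $\sigma'-\sigma+c>-M$, so this number is positive. Hence the slide strictly decreases the absolute value at $m$ of the linear part belonging to the edge which is moved. The process therefore stops within $kn_0$ slides, and no short edge occurs.

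In both cases the exceptional set lies in finitely many pencils.
\end{proof}

\section{Applications}

We first specialize Theorem \ref{general} to equal exponents.

\begin{corollary}
In the setting of Theorem \ref{general}, the set of $n\in\Z$ for which regluing by all the $\phi_e^n$ gives a non-hyperbolic group is the union of a finite set and finitely many full residue classes.
\end{corollary}

\begin{proof}
The proof of Theorem \ref{general} applies to families over $\Z$, so it suffices to see that a pencil in $\Z$ is finite. If $b/a$ is constant, the pencil contains only the zero of $a$. Otherwise $b/a$ is strictly monotone and convergent near each end of $\Z$, so it takes an integer value only finitely often.
\end{proof}

Next we give a topological form of Theorem \ref{main}. Say that a pure $\bphi$ \emph{fills} if, for every line in $T$, every geodesic crosses $\Lambda_e$ or $\Lambda_{\bar e}$ for some edge $e$ of the line.

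\begin{corollary}\label{fill}
Let $\bphi$ be pure and independent. If $\bphi$ fills, then $G_m$ is hyperbolic whenever all the $m_e$ are large. If $\bphi$ does not fill, and the $g_e$ are isometries of the pullback metrics, then no $G_m$ is hyperbolic.
\end{corollary}

\begin{proof}
An idle invariant current gives, for each $n$, a geodesic in $V_{2n}$ which is idle at all times. By compactness, there are then a line and a geodesic which crosses none of its laminations. So the first statement follows from Theorem \ref{main}.

Conversely, suppose that such a line and geodesic exist. The closure of the image of the geodesic in $V_n$ supports a current. Since the $g_e$ are isometries, the resulting trajectory has constant length. Averaging as in Proposition \ref{crit} gives an invariant current whose projection to each $S_e$ crosses neither $\Lambda_e$ nor $g_e^{-1}\Lambda_{\bar e}$. It is idle unless it gives mass to a twisting curve. In that case, by Fact 2 and K\"onig's lemma, a lift of the curve crosses no lamination along some ray. This contradicts independence. Now apply Theorem \ref{main}.
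\end{proof}

\begin{corollary}
Let $S\Gamma$ be a graph of orientable surfaces in which no edge is a loop. There are simple closed curves $c_e\subset S_e$, one for each unoriented edge, such that regluing by any sufficiently high powers of the Dehn twists about the $c_e$ gives a hyperbolic group.
\end{corollary}

\begin{proof}
We first choose pseudo-Anosov laminations $\lambda_e$ on the $S_e$, with $\lambda_{\bar e}=g_e\lambda_e$, whose two lifts to each component of $U$ are different. If the component involves two different edges, then the choice on one edge excludes at most one choice on the other. Otherwise it is a non-diagonal component of some $S_e\times_{F_v}S_e$, given by an element $h\in\pi_1F_v\setminus\pi_1S_e$. Equality of the two lifts then means that $\lambda_e$ is pulled back from the surface with group $\langle\pi_1S_e,h\rangle$, which has smaller genus. So we need only avoid finitely many closed nowhere dense subsets of $\mathcal{PML}(S_e)$. This is possible, because pseudo-Anosov laminations are dense.

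By Fact 3, every nonzero current on $U$ crosses one of the two lifts. By Fact 1, this remains true when each $\lambda_e$ is replaced by a simple closed curve $c_e$ close to it in $\mathcal{PML}(S_e)$. The closure of any geodesic supports a current. Hence, for any two distinct edges issuing from a vertex of $T$, every geodesic crosses a lifted curve of one of them. The Dehn twists are therefore independent and fill, and Corollary \ref{fill} applies.
\end{proof}

\section{An example whose exceptional set contains a pencil}

By \cite{Mo2}, there are pseudo-Anosov classes $\alpha,\beta\in MCG(S)$ which freely generate a group with hyperbolic surface group extension. Let $\Gamma$ be a rose with three petals, let all the surfaces be $S$, and let all the coverings be the identity. For $(m_1,m_2)\in\Z^2$, glue the petals by
\[
x_1=\alpha^{m_1},\qquad x_2=\beta,\qquad x_3=\alpha\beta\alpha^{m_2}.
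\]
This is a regluing of two edges by powers of $\alpha$, and it is not independent.

\begin{proposition}
The group $G_{(m_1,m_2)}$ is hyperbolic if and only if $m_1\ne0$ and $m_1$ does not divide $m_2$.
\end{proposition}

\begin{proof}
If $m_1=0$, then $x_1$ is trivial. If $m_2=qm_1$, then $x_3x_1^{-q}x_2^{-1}=\alpha$ commutes with $x_1$. In both cases $\pi_1\Gamma\to MCG(S)$ has nontrivial kernel, so the group contains $\pi_1S\times\Z$.

Otherwise, consider the graph made of a cycle of $|m_1|$ edges labelled $\alpha$, with vertex set $\Z/m_1\Z$, a loop labelled $\beta$ at $0$, and an edge labelled $\beta$ from $1$ to $-m_2$. Its fundamental group is freely generated by $x_1,x_2,x_3$. Neither $1$ nor $-m_2$ is the vertex $0$, so this graph immerses in the rose for $\langle\alpha,\beta\rangle$. Pulling back the surface bundle over that rose gives a graph of surfaces with group $G_{(m_1,m_2)}$. An invariant current for it would push forward to one for the rose. By Proposition \ref{crit}, the group is hyperbolic.
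\end{proof}

For every $N$, the lattice $N\Z^2$ contains the hyperbolic point $(2N,N)$, and it meets each exceptional line $m_2=qm_1$ in an infinite set. So the pencils in Theorem \ref{general} cannot be replaced by finitely many hyperplanes, and the last sentence of that theorem fails for pseudo-Anosov regluings.

If $m_1\ge2$ is fixed and only $m_2$ varies, the exceptional set is $m_1\Z$. So the residue classes are also needed, and $N$ cannot be bounded in terms of the graph and the genera alone.

\end{document}
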